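\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Almost finiteness and tracial $\cZ$-stability]{A short proof of the Liao--Tikuisis theorem on almost finiteness and tracial $\cZ$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For free minimal actions of countably infinite amenable groups on compact metrizable spaces, Liao and Tikuisis showed that almost finiteness implies tracial $\cZ$-stability of $(C(X)\subseteq C(X)\rtimes G)$, that the latter implies dynamical comparison, and that the three conditions coincide under the small boundary property. We give a short, self-contained proof of all of these implications. It uses neither the type semigroup nor the Ornstein--Weiss quasitiling theorem.
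\end{abstract}

\maketitle

\section*{Introduction}

The regularity theory of simple nuclear $C^*$-algebras has a counterpart in topological dynamics, in which almost finiteness plays the part of $\cZ$-stability and dynamical comparison that of strict comparison. Kerr proved that an almost finite free minimal action has dynamical comparison, and that its crossed product is tracially $\cZ$-stable in the sense of Hirshberg and Orovitz (\cite{Kerr,HO}). Kerr and Szab\'o then identified almost finiteness with the conjunction of comparison and the small boundary property (\cite{KS}). Liao and Tikuisis found a way back from the algebra to the action: they defined tracial $\cZ$-stability for the inclusion of $C(X)$ in the crossed product, and obtained the following result (\cite[Theorem A]{LT}).

\begin{thmx}[Corollary \ref{cor:main}]\label{thm:A}
Let $\alpha:G\curvearrowright X$ be a free minimal action of a countably infinite\footnote{That $G$ is infinite is implicit in \cite[Theorem A]{LT} and explicit in \cite[Theorem 3.4]{LT}. If $G$ is finite, then $X$ is a single orbit and (i) and (iii) hold trivially, whereas (ii) holds only for the trivial group, because every order zero map $M_n\to M_{|G|}$ with $n>|G|$ vanishes.} discrete amenable group on a compact metrizable space. Each of the following conditions implies the next:
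\begin{enumerate}
\item $\alpha$ is almost finite;
\item $(C(X)\subseteq C(X)\rtimes_\alpha G)$ is tracially $\cZ$-stable;
\item $\alpha$ has dynamical comparison.
\end{enumerate}
If $\alpha$ has the small boundary property, then {\rm(iii)} also implies {\rm(i)}.
\end{thmx}

The proof in \cite{LT} has three substantial inputs. For (ii) $\Rightarrow$ (iii), it uses Ma's theory of the generalized type semigroup (\cite{Ma}), together with a description of that semigroup's order by one-sided normalizers in matrix amplifications. For (i) $\Rightarrow$ (ii), it inspects the proof of \cite[Theorem 12.4]{Kerr}, where the shapes of a castle are quasitiled and the tiles are matched. The last implication is quoted from \cite[Theorem 6.1]{KS}, which rests on a multi-scale Ornstein--Weiss construction.

Later work has strengthened the statement. Kopsacheilis, Liao, Tikuisis, and Vaccaro showed that (ii) implies the small boundary property, and combined this with Theorem \ref{thm:A} to see that (i) and (ii) are always equivalent (\cite{KLTV}; see also \cite{EN}). Lu extended the equivalence to groupoids (\cite{Lu}), using the dichotomy theorem of Elek and Tim\'ar (\cite{ET}). Glasner and Liu proved that comparison is automatic when $X$ is zero-dimensional (\cite{GL}).

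The proof given here uses none of these results. Apart from F\o lner sets and basic functional analysis, it needs only the structure theorem for order zero maps. There is one idea for each implication.

\emph{For {\rm(ii)} $\Rightarrow$ {\rm(iii)}, index the matrix units by a F\o lner set.} Given a F\o lner set $\{s_1,\dots,s_n\}$ and an approximately central $\phi:M_n\to C(X)\rtimes G$, the normalizers $\phi(e_{i1})u_{s_i}$ define a single tower that covers $X$ up to a small remainder. Each column of this tower approximates a piece $s_1z,\dots,s_nz$ of an orbit. Comparison then reduces to counting within columns, which is done continuously by comparing partial sums (Lemma \ref{lem:column}). This is a version of the matching of levels in \cite{GW} and \cite[Section 9]{Kerr}.

\emph{For {\rm(i)} $\Rightarrow$ {\rm(ii)}, use almost finiteness twice.} A second castle divides each base of a first castle into $n$ equivalent parts, and the division is carried up the towers of the first. No tiles have to be chosen or matched. Nested castles were used for the same purpose by Ma and Wu (\cite{MW}), the grouping of levels is as in \cite[Section 9]{KS}, and the slowly varying cutoff comes from \cite{CJKMST,Kerr}.

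\emph{For {\rm(iii)} $\Rightarrow$ {\rm(i)}, use only one F\o lner set.} We greedily select translates of it that are at least an $\e$-fraction new. This is the basic step of Ornstein and Weiss (\cite{OW}; see \cite{DH,CJKMST,KS} for dynamical versions), with the usual threshold $1-\e$ lowered to $\e$. One pass now covers almost everything. Individual tiles need not be F\o lner, but their total boundary is small, so the bad ones can be discarded. Boundary estimates of this kind go back to the exhaustion argument of \cite{CFW}, and packings by F\o lner sets are also central to \cite{ET}.

Section \ref{sec:prelim} fixes notation and records two compactness lemmas. Section \ref{sec:sub} contains the counting lemma and the passage between normalizers and partial homeomorphisms. Theorem \ref{thm:A} is proved in Section \ref{sec:main}, which ends with a short derivation of the strengthening from \cite{KLTV}.

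\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countably infinite discrete amenable group, $X$ is a nonempty compact metric space, and $\alpha:G\curvearrowright X$ is a free action. Minimality is assumed only where stated. We put $A:=C(X)\rtimes_\alpha G$, with canonical unitaries satisfying $u_s^*fu_s=f\circ s$. Let $M$ be the nonempty weak$^*$ compact set of invariant Borel probability measures on $X$, and write $\mu(f):=\int f\,d\mu$. \emph{An inequality in which $\mu$ is not quantified is asserted for every $\mu\in M$.}

For finite $K\subseteq G$ and $\dl>0$, a nonempty finite set $S\subseteq G$ is \emph{$(K,\dl)$-invariant} if $|rS\triangle S|<\dl|S|$ for all $r\in K$. A statement holds for \emph{sufficiently invariant} $S$ if, for some $K$ and $\dl$, it holds for all $(K,\dl)$-invariant $S$. As $G$ is infinite, sufficiently invariant sets exceed any given cardinality. The next lemma is standard.

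\begin{lemma}\label{lem:compact}
Let $c\in\R$.
\begin{enumerate}
\item If $f_1\le f_2\le\cdots$ in $C(X,\R)$ and $\sup_k\mu(f_k)>c$, then there are $k\in\N$ and $c'>c$, independent of $\mu$, with $\mu(f_k)>c'$.
\item If $f\in C(X,\R)$ and $\mu(f)>c$, then $\sum_{s\in S}f(sx)>c|S|$ for all sufficiently invariant $S$ and all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The open sets $\{\mu:\mu(f_k)>c+1/k\}$ increase and cover $M$, so one of them is $M$.

(ii) Otherwise the inequality fails for a F\o lner sequence $S_k$ and points $x_k$. A weak$^*$ cluster point $\nu$ of the measures $|S_k|^{-1}\sum_{s\in S_k}\dl_{sx_k}$ then lies in $M$ and has $\nu(f)\le c$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $C\subseteq X$ be closed and $V\subseteq X$ open, with $\mu(C)<\mu(V)$. Then there are continuous $f:X\to[0,1]$ and $g:X\to[0,1)$, a nonempty open set $W\subseteq V$, and $\gamma>0$ such that
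\[ f=1\text{ near }C,\qquad \{g>0\}\subseteq V\setminus W,\qquad \mu(g-f)>\gamma. \]
\end{lemma}

\begin{proof}
Pick $x_0\in V$. Its orbit is infinite, so $\mu(\{x_0\})=0$. Choose continuous $f_k:X\to[0,1]$, equal to $1$ near $C$, that decrease to $1_C$. Choose continuous $g_k:X\to[0,1)$, compactly supported in $V\setminus\{x_0\}$, that increase to $1_{V\setminus\{x_0\}}$. Apply Lemma \ref{lem:compact}(i) to $g_k-f_k$, and for the resulting $k$ take $f:=f_k$, $g:=g_k$, and $W:=V\setminus\operatorname{supp}(g_k)$.
\end{proof}

\begin{defn}[{\cite[Sections 1--3]{LT}}]
Let $D$ be a $C^*$-subalgebra of a unital $C^*$-algebra $B$, with $1_B\in D$. Call $v\in B$ an \emph{$r$-normalizer} of $D$ if $v^*Dv\subseteq D$, and a \emph{normalizer} if both $v$ and $v^*$ are $r$-normalizers. For $a,b\in D_+$, write $a\precsim b$ if $v_k^*bv_k\to a$ for some sequence of $r$-normalizers $v_k$.
\end{defn}

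In $A$, these terms always refer to $D=C(X)$. In $M_n$ they refer to the diagonal, whose normalizers are the matrices with at most one nonzero entry in each row and each column. A positive normalizer belongs to $D$, since its square does.

By \cite[Theorem 3.3]{WZ}, a c.p.c.\ order zero map $\phi:M_n\to A$ has the form $\phi(1)\pi(\cdot)$, for a $^*$-homomorphism $\pi:M_n\to A^{**}$ commuting with $\phi(1)$. We use only the consequence
\begin{equation}\label{eq:oz}
\phi(a)\phi(b)=\phi(1)\phi(ab),\qquad a,b\in M_n.
\end{equation}

\section{Dynamical subequivalence and normalizers}\label{sec:sub}

\begin{defn}[{cf.\ \cite[Definition 3.1]{Kerr}}]
For $B\subseteq X$ and an open set $V\subseteq X$, write $B\lhd V$ if $B$ is covered by open sets $U_s$ $(s\in G)$ whose translates $sU_s$ are pairwise disjoint subsets of $V$. For $B$ closed or open, write $B\prec V$ if $C\lhd V$ for every closed $C\subseteq B$.
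\end{defn}

For a closed set, finitely many $U_s$ suffice and $\lhd$ agrees with $\prec$, so $\prec$ is Kerr's relation. Clearly $B\prec V$ implies $\mu(B)\le\mu(V)$.

A \emph{piecewise translation} is a map from an open subset of $X$ to $X$ that agrees near each point with some element of $G$. Such maps are continuous and open, and they are closed under composition and, when injective, inversion. Observe that $B\lhd V$ if and only if $B$ lies in the image of a piecewise translation $\rho$ defined on an open subset of $V$: the correspondence is $\rho=s^{-1}$ on $sU_s$. Hence $\lhd$ is transitive. Also, if $B_i\lhd V_i$ and the $V_i$ are pairwise disjoint, then $\bigcup_iB_i\lhd\bigcup_iV_i$.

\begin{lemma}\label{lem:column}
Let $\tau_1,\dots,\tau_n:Z\to X$ be injective piecewise translations with pairwise disjoint images, and let $T$ be the union of these images. Suppose that $f:T\to[0,1]$ and $g:T\to[0,1)$ are continuous, and that
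\[ \sum_{i=1}^nf(\tau_iz)<\sum_{i=1}^ng(\tau_iz),\qquad z\in Z. \]
Then $\{x\in T:f(x)=1\}\lhd\{x\in T:g(x)>0\}$.
\end{lemma}

\begin{proof}
Put $a_i:=\sum_{k\le i}f\circ\tau_k$ and $b_j:=\sum_{k\le j}g\circ\tau_k$, with $a_0=b_0=0$, and let
\[ Z_{ij}:=\{z\in Z: a_{i-1}(z)<b_j(z)<a_i(z)\text{ and }g(\tau_jz)>0\}. \]
These sets are open, and for fixed $j$ they are pairwise disjoint. So the sets $\tau_j(Z_{ij})$ are pairwise disjoint open subsets of $\{g>0\}$, and we may define a piecewise translation by $\rho:=\tau_i\circ\tau_j^{-1}$ on $\tau_j(Z_{ij})$.

Suppose $f(\tau_iz)=1$. Since $b_0(z)\le a_{i-1}(z)<b_n(z)$, there is $j$ with $b_{j-1}(z)\le a_{i-1}(z)<b_j(z)$. Then $g(\tau_jz)>0$, and $g<1$ gives $b_j(z)<a_{i-1}(z)+1=a_i(z)$. Thus $z\in Z_{ij}$ and $\tau_iz=\rho(\tau_jz)$.
\end{proof}

To handle normalizers, represent $A$ on $\ell^2(X)$ by $f\xi_x=f(x)\xi_x$ and $u_s\xi_x=\xi_{sx}$, where $(\xi_x)$ is the standard basis. Write $a(y,x):=\langle a\xi_x,\xi_y\rangle$ for the matrix entries of $a\in A$. Then $a(y,x)=0$ unless $y\in Gx$, and $x\mapsto a(sx,x)$ is continuous for each $s\in G$. Indeed, for a finite sum $a=\sum_su_sf_s$ freeness gives $a(sx,x)=f_s(x)$, and such sums are dense.

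The next two statements are special cases of \cite[Corollary 2.7 and Proposition 2.9]{LT}, for which we give direct proofs. The element $v$ in the second half of Proposition \ref{prop:dictionary} is that of \cite[Lemma 12.3]{Kerr}.

\begin{lemma}\label{lem:row}
An $r$-normalizer $v\in A$ has at most one nonzero entry in each row.
\end{lemma}

\begin{proof}
Fix $y\in X$ and positive contractions $f_k\in C(X)$ tending pointwise to $1_{\{y\}}$. For $x\ne x'$ we have $0=\langle v^*f_kv\xi_x,\xi_{x'}\rangle\to v(y,x)\overline{v(y,x')}$.
\end{proof}

\begin{prop}\label{prop:dictionary}
For $a,b\in C(X)_+$, we have $a\precsim b$ if and only if $\{a>0\}\prec\{b>0\}$.
\end{prop}

\begin{proof}
Suppose $a\precsim b$, and let $C\subseteq\{a>0\}$ be closed. For some $r$-normalizer $v$, the function $(v^*bv)(x)=\sum_sb(sx)|v(sx,x)|^2$ is strictly positive on $C$. So the open sets $U_s:=\{x:b(sx)v(sx,x)\ne0\}$ cover $C$. The sets $sU_s$ lie in $\{b>0\}$, and they are pairwise disjoint by Lemma \ref{lem:row} and freeness.

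Conversely, let $\e>0$ and let finitely many sets $U_s$ witness $\{a\ge\e\}\prec\{b>0\}$. By a partition of unity, $(a-\e)_+=\sum_sc_s^2\,(b\circ s)$ for some $c_s\in C_c(U_s)_+$. Put $v:=\sum_su_sc_s$. Since the $sU_s$ are disjoint, $v^*fv=\sum_sc_s^2\,(f\circ s)$ for all $f\in C(X)$. So $v$ is an $r$-normalizer with $v^*bv=(a-\e)_+$.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $\phi:M_n\to A$ be a c.p.c.\ order zero map taking normalizers to normalizers. Then the elements $h_i:=\phi(e_{ii})$ are pairwise orthogonal functions in $C(X)_+$, and there are bijective piecewise translations $\sigma_i:\{h_1>0\}\to\{h_i>0\}$ such that, whenever $h_1(x)>0$ and $f\in C(X)$,
\begin{equation}\label{eq:sigma}
h_i(\sigma_ix)=h_1(x),\qquad h_1(x)\,|f(\sigma_ix)-f(x)|\le\|[f,\phi(e_{i1})]\|.
\end{equation}
\end{lemma}

\begin{proof}
The $h_i$ are orthogonal positive normalizers, so they lie in $C(X)$. By \eqref{eq:oz}, $v_i:=\phi(e_{i1})$ satisfies $v_i^*v_i=h_1^2$ and $v_iv_i^*=h_i^2$. Thus column $x$ of $v_i$ has norm $h_1(x)$, and row $y$ has norm $h_i(y)$. By Lemma \ref{lem:row} for $v_i$ and $v_i^*$, the nonzero entries of $v_i$ therefore sit at the positions $(\sigma_ix,x)$ for a bijection $\sigma_i:\{h_1>0\}\to\{h_i>0\}$, and $|v_i(\sigma_ix,x)|=h_1(x)=h_i(\sigma_ix)$. The set on which $\sigma_i$ agrees with $s\in G$ is the open set $\{x:v_i(sx,x)\ne0\}$, so $\sigma_i$ is a piecewise translation. Finally, the $(\sigma_ix,x)$ entry of $[f,v_i]$ is $(f(\sigma_ix)-f(x))\,v_i(\sigma_ix,x)$.
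\end{proof}

\section{Comparison, castles, and tracial $\cZ$-stability}\label{sec:main}

\begin{defn}[{\cite[Definition 3.2]{Kerr}}]
The action has \emph{dynamical comparison} if $O\prec V$ whenever $O,V\subseteq X$ are open and $\mu(O)<\mu(V)$ for every $\mu\in M$.
\end{defn}

It is equivalent to ask this for closed sets $C$ in place of $O$. One direction is immediate. For the other, take $f,g$ from Lemma \ref{lem:separate}; the interior $O$ of $\{f=1\}$ contains $C$ and satisfies $\mu(O)\le\mu(f)<\mu(g)\le\mu(V)$.

\begin{defn}[{\cite[Definition 3.2]{LT}}]
The inclusion $(C(X)\subseteq A)$ is \emph{tracially $\cZ$-stable} if, given $n\in\N$, $\e>0$, a finite set $\mathcal F\subseteq A$, and a nonzero $h\in C(X)_+$, one can find a c.p.c.\ order zero map $\phi:M_n\to A$ such that
\begin{enumerate}
\item $\phi$ takes normalizers to normalizers;
\item $1-\phi(1)\precsim h$;
\item $\|[a,\phi(b)]\|<\e$ for all $a\in\mathcal F$ and all contractions $b\in M_n$.
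\end{enumerate}
\end{defn}

By Proposition \ref{prop:dictionary}, condition (ii) says that $\{\phi(1)<1\}\prec\{h>0\}$.

\begin{thm}\label{thm:ZtoC}
If $(C(X)\subseteq A)$ is tracially $\cZ$-stable, then $\alpha$ has dynamical comparison.
\end{thm}

\begin{proof}
Let $C$ be closed and $V$ open with $\mu(C)<\mu(V)$. Take $f,g,W,\gamma$ from Lemma \ref{lem:separate}, and put $w:=g-f$. By Lemma \ref{lem:compact}(ii), there are $s_1,\dots,s_n\in G$ with
\begin{equation}\label{eq:average}
\sum_{i=1}^nw(s_ix)>\gamma n,\qquad x\in X.
\end{equation}
Apply tracial $\cZ$-stability with this $n$, with $\e:=\min\{\gamma,1\}/4$, with $\mathcal F:=\{w,u_{s_1},\dots,u_{s_n}\}$, and with a function $h$ such that $\{h>0\}=W$. Let $\phi$ be the resulting map, and let $h_i,\sigma_i$ be as in Lemma \ref{lem:sigma}. Note that
\begin{equation}\label{eq:hinv}
\|h_1\circ s_i-h_1\|=\|[u_{s_i},h_1]\|<1/4.
\end{equation}

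For $z\in Z:=\{h_1>1/2\}$ we thus have $h_1(s_iz)>1/4$, and we may set
\[ \tau_iz:=\sigma_i(s_iz). \]
The $\tau_i:Z\to X$ are injective piecewise translations with pairwise disjoint images; let $T$ be the union of the images. By \eqref{eq:sigma}, $|w(\tau_iz)-w(s_iz)|<4\e\le\gamma$, so \eqref{eq:average} gives $\sum_iw(\tau_iz)>0$. Lemma \ref{lem:column} now yields $C\cap T\lhd\{g>0\}$.

If $\phi(1)(y)=1$, then $y=\sigma_ix$ for some $i$ and some $x$ with $h_1(x)=1$. By \eqref{eq:hinv}, $s_i^{-1}x\in Z$, so $y\in T$. Hence $X\setminus T$ is a closed subset of $\{\phi(1)<1\}$, and so $X\setminus T\lhd W$. As $\{g>0\}$ and $W$ are disjoint subsets of $V$, we conclude that $C\prec V$.
\end{proof}

We turn to almost finiteness. A \emph{castle} is a finite family of \emph{towers} $(V_i,S_i)$, with \emph{bases} $V_i\subseteq X$ and finite \emph{shapes} $S_i\subseteq G$, whose \emph{levels} $sV_i$ $(s\in S_i)$ are pairwise disjoint. It is \emph{open} if its bases are open.

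\begin{defn}[{\cite[Definition 8.2]{Kerr}}]\label{defn:AF}
The action is \emph{almost finite} if for each finite $K\subseteq G$ and $\dl>0$ there are an open castle $(V_i,S_i)_i$, with $(K,\dl)$-invariant shapes and levels of diameter at most $\dl$, and sets $S_i'\subseteq S_i$ with $|S_i'|<\dl|S_i|$, such that
\[ X\setminus T\prec T',\qquad\text{where }T:=\bigcup_iS_iV_i\text{ and }T':=\bigcup_iS_i'V_i. \]
\end{defn}

In this situation $\mu(X\setminus T)\le\mu(T')\le\dl$. Use the definition with $\dl/2$, and apply Lemma \ref{lem:compact}(i) to $\sum_i|S_i|g_{i,k}$, where $g_{i,k}\in C_c(V_i)_+$ increases to $1_{V_i}$. This shows that we may also require compact sets $C_i\subseteq V_i$ with
\begin{equation}\label{eq:core}
\mu\Big(\bigcup_iS_iC_i\Big)>1-\dl.
\end{equation}

The following fact is due to Kerr (\cite[Theorem 9.2]{Kerr}); it is another instance of Lemma \ref{lem:column}.

\begin{lemma}\label{lem:AFtoC}
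If $\alpha$ is minimal and almost finite, then it has dynamical comparison.
\end{lemma}

\begin{proof}
Let $C,V,f,g,W$ be as in Lemma \ref{lem:separate}, and take a nonzero continuous $g':X\to[0,1)$ vanishing off $W$. By minimality and compactness of $M$, there is $\dl>0$ with $\mu(g')>\dl$. By Lemma \ref{lem:compact}(ii), we can choose the castle in Definition \ref{defn:AF} so that, for all $i$ and $x$,
\[ \sum_{s\in S_i}f(sx)<\sum_{s\in S_i}g(sx),\qquad |S_i'|<\dl|S_i|<\sum_{s\in S_i}g'(sx). \]
In each tower, apply Lemma \ref{lem:column} to the pairs $(f,g)$ and $(1_{T'},g')$, noting that $1_{T'}$ is continuous on $T$. We get $C\cap T\lhd\{g>0\}$ and $X\setminus T\lhd T'\lhd W$. Hence $C\prec V$.
\end{proof}

Our order zero maps will be special cases of the castle order zero maps of \cite[Section 3]{LT}. Let $c:X\to[0,1]$ be continuous, put $U:=\{c>0\}$, and suppose that $r_1U,\dots,r_nU$ are pairwise disjoint. Then $f\otimes e_{kl}\mapsto u_{r_k}fu_{r_l}^*$ is a $^*$-homomorphism $C_0(U)\otimes M_n\to A$, so
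\[ e_{kl}\mapsto u_{r_k}cu_{r_l}^* \]
defines a c.p.c.\ order zero map. We call it a \emph{block}, with \emph{support} $\bigcup_kr_kU$. A \emph{castle map} is a finite sum $\psi$ of blocks with pairwise disjoint supports, and is again c.p.c.\ order zero. If these supports lie in an open set $V$, then $\psi$ takes values in $A_V:=\overline{C_0(V)AC_0(V)}$, and we say it is \emph{supported in $V$}.

Castle maps take normalizers to normalizers. Indeed, if $b\in M_n$ is a normalizer, then $\psi(b)$ is a linear combination of terms $u_rcu_{r'}^*$ for which the sets $r\{c>0\}$ are pairwise disjoint, and so are the sets $r'\{c>0\}$. Thus all cross terms in $\psi(b)^*f\psi(b)$ and $\psi(b)f\psi(b)^*$ vanish for $f\in C(X)$.

\begin{lemma}\label{lem:divide}
Suppose that $\alpha$ is almost finite. Let $C$ be a closed subset of an open set $V$, and let $n\in\N$ and $\eta>0$. Then there is a castle map $\psi:M_n\to A$, supported in $V$, with $\mu(C\cap\{\psi(1)<1\})<\eta$.
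\end{lemma}

\begin{proof}
Take an open castle $(V_j,S_j)_j$ and compact sets $C_j\subseteq V_j$ satisfying \eqref{eq:core} with $\dl\le\eta/2$, such that $|S_j|\ge2n/\eta$ and every level meeting $C$ lies in $V$. Choose continuous $c_j:X\to[0,1]$ equal to $1$ on $C_j$ and to $0$ off $V_j$. In the $j$th tower, arrange the levels meeting $C$ into groups of $n$, with fewer than $n$ left over. Each group $r_1V_j,\dots,r_nV_j$ gives a block $e_{kl}\mapsto u_{r_k}c_ju_{r_l}^*$; let $\psi$ be the sum of all these blocks.

A point of $C$ where $\psi(1)<1$ lies outside $\bigcup_jS_jC_j$ or in a leftover level. The leftover levels have total measure at most $\sum_jn\mu(V_j)\le\frac\eta2\sum_j|S_j|\mu(V_j)\le\frac\eta2$.
\end{proof}

\begin{thm}\label{thm:AFtoZ}
If $\alpha$ is minimal and almost finite, then $(C(X)\subseteq A)$ is tracially $\cZ$-stable.
\end{thm}

\begin{proof}
Fix $n,\e,\mathcal F,h$. Since $C(X)$ and the $u_r$ generate $A$, we may assume, after decreasing $\e$, that $\mathcal F=\mathcal F_0\cup\{u_r:r\in K\}$, where $\mathcal F_0\subseteq C(X)$ and $e\in K=K^{-1}$. By minimality, there is $\eta>0$ with $\mu(\{h>0\})>3\eta$. Fix an integer $N>1/\e$.

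Take an open castle $(V_i,S_i)_i$ and compact sets $C_i\subseteq V_i$ satisfying \eqref{eq:core} with $\dl\le\eta$. We arrange that each $f\in\mathcal F_0$ varies by at most $\e/3$ on each level, and that $K^Ns\subseteq S_i$ for all but at most $\eta|S_i|$ elements $s\in S_i$. Define
\[ \theta_i(s):=\tfrac1N\,\big|\{m\in\{1,\dots,N\}:K^ms\subseteq S_i\}\big|,\qquad s\in G. \]
For $r\in K$ we have $|\theta_i(r^{-1}s)-\theta_i(s)|\le1/N$, and both terms vanish if $s\notin S_i$. Lemma \ref{lem:divide} gives castle maps $\psi_i:M_n\to A$, supported in $V_i$, with $\mu(C_i\cap\{\psi_i(1)<1\})<\eta/\sum_j|S_j|$. Put
\[ \phi(b):=\sum_i\sum_{s\in S_i}\theta_i(s)\,u_s\psi_i(b)u_s^*,\qquad b\in M_n. \]
This is a castle map, so it is c.p.c.\ order zero and preserves normalizers.

Let $b$ be a contraction. The summands of $\phi(b)$ lie in the pairwise orthogonal subalgebras $A_{sV_i}$, as do their commutators with $C(X)$, so norms can be estimated one summand at a time. Each $f\in\mathcal F_0$ is within $\e/3$ of a constant on $sV_i$, which gives $\|[f,\phi(b)]\|\le2\e/3$. For $r\in K$,
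\[ u_r\phi(b)u_r^*-\phi(b)=\sum_i\sum_{s\in S_i}\big(\theta_i(r^{-1}s)-\theta_i(s)\big)u_s\psi_i(b)u_s^* \]
has norm at most $1/N<\e$.

Finally, the open set $\{\phi(1)<1\}$ is covered by three sets, each of measure at most $\eta$: the complement of $\bigcup_iS_iC_i$, the union of the levels $sV_i$ with $\theta_i(s)<1$, and $\bigcup_iS_i(C_i\cap\{\psi_i(1)<1\})$. By Lemma \ref{lem:AFtoC}, $\{\phi(1)<1\}\prec\{h>0\}$, so $1-\phi(1)\precsim h$ by Proposition \ref{prop:dictionary}.
\end{proof}

Let $\mathcal B$ be the $G$-invariant algebra of Borel sets $B\subseteq X$ with $\mu(\partial B)=0$ for every $\mu\in M$. The action has the \emph{small boundary property} if the open sets in $\mathcal B$ form a basis for the topology (\cite{LW}, \cite[Definition 5.1]{KS}). The next lemma and theorem are results of Kerr and Szab\'o (\cite{KS}); we obtain them from a single F\o lner set.

\begin{lemma}\label{lem:greedy}
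Suppose that $\alpha$ has the small boundary property. Let $K\subseteq G$ be finite and $0<\e<1$. Then there is an open castle with $(K,3\e)$-invariant shapes and levels of diameter at most $\e$ whose union $T$ satisfies $\mu(X\setminus T)\le2\e$.
\end{lemma}

\begin{proof}
We may assume $e\in K=K^{-1}$. Choose a nonempty finite $F\subseteq G$ such that $\partial F:=KF\setminus\{s:Ks\subseteq F\}$ has at most $\e^3|F|$ elements. By freeness and compactness, we can partition $X$ into sets $P_1,\dots,P_m\in\mathcal B$ such that, for each $j$, the sets $sP_j$ $(s\in F)$ are pairwise disjoint and have diameter at most $\e$.

Let $Y_1:=X$. For $j=1,\dots,m$ in turn, define
\begin{gather*}
S(x):=\{s\in F:sx\in Y_j\}\quad(x\in P_j),\\
Q_j:=\{x\in P_j:|S(x)|\ge\e|F|\},\qquad Y_{j+1}:=Y_j\setminus FQ_j.
\end{gather*}
For $S\subseteq F$ with $|S|\ge\e|F|$, put $V_{j,S}:=\{x\in P_j:S(x)=S\}$. The sets $Q_j$, $Y_j$, and $V_{j,S}$ all belong to $\mathcal B$. For fixed $j$, the levels of the towers $(V_{j,S},S)$ partition $Y_j\setminus Y_{j+1}$. Together these towers therefore form a castle, whose complement is $Y:=Y_{m+1}$.

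\emph{The complement is small.} For $x\in P_j$, the set $\{s\in F:sx\in Y\}$ is empty if $x\in Q_j$, and is contained in $S(x)$ otherwise. So $\sum_{s\in F}1_Y(sx)<\e|F|$ for all $x\in X$, and integration gives $\mu(Y)\le\e$.

\emph{The total boundary is small.} Let $Q:=\bigcup_jQ_j$ be the union of the bases. Every tower has at least $\e|F|$ levels, so $\e|F|\mu(Q)\le1$. Hence $E:=(\partial F)Q$ satisfies $\mu(E)\le\e^2$. Call $sV_{j,S}$, where $s\in S$, a \emph{boundary level} if $rs\notin S$ for some $r\in K$. We claim that it then lies in $E$. If $rs\notin F$, then $s\in\partial F$ and the claim is clear. Otherwise, let $x\in V_{j,S}$. Then $rsx\notin Y_j$, so $rsx=tx'$ with $t\in F$ and $x'\in Q_i$ for some $i<j$. The point $sx=r^{-1}tx'$ lies in $Y_j$, which misses $FQ_i$. Thus $r^{-1}t\in KF\setminus F\subseteq\partial F$, and $sx\in E$.

Now discard the towers in which the proportion of boundary levels exceeds $\e$. Their total measure is at most $\mu(E)/\e\le\e$. Each remaining shape satisfies $|rS\triangle S|=2|rS\setminus S|\le2\e|S|$ for $r\in K$. Replacing the bases by their interiors changes no measures, and gives the required castle.
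\end{proof}

\begin{thm}\label{thm:CtoAF}
If $\alpha$ has the small boundary property and dynamical comparison, then it is almost finite.
\end{thm}

\begin{proof}
Let $K\subseteq G$ be finite and $0<\dl<1$. Enlarge $K$ so that $(K,\dl)$-invariant sets have at least $2/\dl$ elements, and take the castle $(V_i,S_i)_i$ from Lemma \ref{lem:greedy} with $\e:=\dl/10$. Choose $S_i'\subseteq S_i$ with $\dl|S_i|/2\le|S_i'|<\dl|S_i|$. Then $T':=\bigcup_iS_i'V_i$ satisfies
\[ \mu(T')\ge\tfrac\dl2(1-2\e)>2\e\ge\mu(X\setminus T), \]
so $X\setminus T\prec T'$ by comparison.
\end{proof}

\begin{cor}[Theorem \ref{thm:A}]\label{cor:main}
For a free minimal action of $G$ on $X$, almost finiteness implies tracial $\cZ$-stability of $(C(X)\subseteq A)$, which implies dynamical comparison. Under the small boundary property, the three conditions are equivalent.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:AFtoZ}, \ref{thm:ZtoC}, and \ref{thm:CtoAF}.
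\end{proof}

The proof of Theorem \ref{thm:A} is complete. As a by-product, Lemma \ref{lem:sigma} also gives the following result of \cite{KLTV}, and with it the equivalence of conditions (i) and (ii) in Theorem \ref{thm:A}. The Baire category method goes back to \cite{Lin}, and the perturbation is in the spirit of \cite{EN}.

\begin{prop}
If $(C(X)\subseteq A)$ is tracially $\cZ$-stable, then $\alpha$ has the small boundary property.
\end{prop}

\begin{proof}
Let $\mathcal U_n$ be the set of $f\in C(X,\R)$ with $\mu(\{f=0\})<3/n$ for every $\mu\in M$. It is open: if $f\in\mathcal U_n$, then Lemma \ref{lem:compact}(i) gives $k$ with $\sup_\mu\mu((1-k|f|)_+)<3/n$, and this condition persists near $f$ and implies membership in $\mathcal U_n$.

To see that $\mathcal U_n$ is dense, let $f\in C(X,\R)$ and $\eta>0$. Take a nonempty open set $W$ with $n$ disjoint translates, and a map $\phi$ as in Lemma \ref{lem:sigma} with $\{\phi(1)<1\}\prec W$ and $\|[f,\phi(e_{i1})]\|<\eta/(2n)$ for all $i$. Put $f':=f+\frac\eta n\sum_{i=1}^nih_i$, so that $\|f'-f\|\le\eta$. If $h_1(x)=1$, then by \eqref{eq:sigma} the $n$ numbers $f'(\sigma_ix)$ are distinct, so at most one is zero. The $\sigma_i$ preserve $\mu$, and the sets $\sigma_i(\{h_1=1\})$ partition $\{\phi(1)=1\}$. Hence
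\[ \mu(\{f'=0\})\le\mu(\{h_1=1\})+\mu(W)\le2/n. \]

By Baire's theorem, $\bigcap_n\mathcal U_n$ is dense. So for any point $x$ of an open set $U$, it contains a function $f$ that is positive at $x$ and negative off $U$. Then $x\in\{f>0\}\subseteq U$ and $\{f>0\}\in\mathcal B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJKMST} C.~T. Conley, S.~C. Jackson, D.~Kerr, A.~S. Marks, B.~Seward, and R.~D. Tucker-Drob, \emph{F\o lner tilings for actions of amenable groups}, Math. Ann. \textbf{371} (2018), 663--683.

\bibitem{CFW} A.~Connes, J.~Feldman, and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem{DH} T.~Downarowicz and D.~Huczek, \emph{Dynamical quasitilings of amenable groups}, arXiv:1705.07365.

\bibitem{ET} G.~Elek and \'A.~Tim\'ar, \emph{The almost finite--purely infinite dichotomy for minimal amenable ample groupoids}, arXiv:2610.06713.

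\bibitem{EN} G.~A. Elliott and Z.~Niu, \emph{On the small boundary property and $\cZ$-absorption}, preprint, 2024.

\bibitem{GL} E.~Glasner and C.~Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.

\bibitem{GW} E.~Glasner and B.~Weiss, \emph{Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. \textbf{6} (1995), 559--579.

\bibitem{HO} I.~Hirshberg and J.~Orovitz, \emph{Tracially $\cZ$-absorbing $C^*$-algebras}, J. Funct. Anal. \textbf{265} (2013), 765--785.

\bibitem{Kerr} D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

\bibitem{KS} D.~Kerr and G.~Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. \textbf{374} (2020), 1--31.

\bibitem{KLTV} G.~Kopsacheilis, H.-C. Liao, A.~Tikuisis, and A.~Vaccaro, \emph{Uniform property $\Gamma$ and the small boundary property}, arXiv:2406.09808.

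\bibitem{LT} H.-C. Liao and A.~Tikuisis, \emph{Almost finiteness, comparison, and tracial $\cZ$-stability}, arXiv:2001.10107.

\bibitem{Lin} E.~Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{89} (1999), 227--262.

\bibitem{LW} E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem{Lu} X.~Lu, \emph{Tracial $\cZ$-stability and almost elementariness of groupoids}, arXiv:2612.10141.

\bibitem{Ma} X.~Ma, \emph{A generalized type semigroup and dynamical comparison}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2148--2165.

\bibitem{MW} X.~Ma and J.~Wu, \emph{Almost elementariness and fiberwise amenability for \'etale groupoids}, arXiv:2011.01182.

\bibitem{OW} D.~S. Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

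\bibitem{WZ} W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

\end{thebibliography}

\end{document}
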